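# Baryon asymmetry from dark matter decay in front of a bubble wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that dark matter (DM) can produce the baryon asymmetry through its own decay in the minimal scotogenic model, with hierarchical right handed neutrinos, no cancellation in the neutrino masses, and washout far faster than the expansion. The DM particle $N_1$ is stable today but decays in the symmetric phase of a first order electroweak transition. Because its mean free path is long, particles emitted inside a bubble carry the temperature and velocity of the inner plasma to the outside. This holds $N_1$ out of equilibrium in a layer ahead of the wall. Its CP violating decays and inverse decays feed the sphalerons there, and the wall freezes the baryon number before it is erased. We solve the transport equations of this layer in closed form. The second law of thermodynamics then gives a lower bound on the asymmetry for any deflagration or hybrid wall, proportional to the latent heat. For 407 GeV DM with the observed relic density, maximal CP violation and inflow speeds of 0.1–0.4, the bound is 2.5–4.5 times the observed asymmetry.

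---

**Introduction:** The standard model (SM) explains neither the dark matter (DM) density, $\Omega_{\rm DM}h^2=0.120$, nor the baryon asymmetry of the universe (BAU), $Y_B=n_B/s\simeq8.7\times10^{-11}$ [1]. An economical link between them is to let DM play the part of the decaying neutrino of leptogenesis [2]. Borah, Dasgupta, Knauss and Saha [3] proposed this in the scotogenic model [4]. There the lightest right handed neutrino (RHN) $N_1$ is stable today, but can decay before a first order phase transition (FOPT) raises the mass of the inert doublet $\eta$. Their benchmark has $M_2=2M_1$ and a Casas–Ibarra angle of $10.34i$, so the contributions to the neutrino masses cancel to about one part in $10^8$. Their Boltzmann equations also omit inverse decays of $N_2$. For the quoted couplings of order 0.1, these are some $10^8$ times faster than the expansion at $T=130$ GeV.

Other ways of using DM as the source need further ingredients. Forbidden decay can transfer an asymmetry made earlier by another field [5]. Conversion-driven baryogenesis [6, 7] needs two DM states with a relative splitting of order $10^{-14}$–$10^{-12}$, and does not address neutrino mass. Leptogenesis from coannihilation [8] uses five new fields. In the scotogenic model with scalar DM, non-resonant leptogenesis has reached $M_1=1.3$ TeV for a thermal initial abundance and 2.5 TeV for a vanishing one [9, 10]. When the expansion supplies the departure from equilibrium, washout must be kept near or below the Hubble rate, and this limits the couplings that generate the CP asymmetry.

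In this letter we remove that limit while keeping the fields and the forbidden decay of Ref. [3]. The departure from equilibrium comes instead from the jump in plasma temperature and velocity at the bubble wall. Washout then competes with the sphaleron rate, which exceeds the Hubble rate by almost eleven orders of magnitude. The result is non-resonant cogenesis with a 0.4 TeV RHN that is itself the DM, independent of its initial abundance.

The freezing of baryon number by the wall is borrowed from non-local electroweak baryogenesis [11], including its neutrino and dark sector versions [12]. In those models CP violation acts inside the wall. Bubble-driven leptogenesis [13] relies on heavy states that gain mass or are produced at the wall. In our case $N_1$ does not feel the wall, and CP violation comes from its ordinary decay asymmetry. To our knowledge this source has not been considered before.

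**The framework:** We add to the SM three RHNs and a doublet $\eta$, all odd under an exact $Z_2$:

$$-\mathcal L\supset \tfrac12M_i\overline{N_i^c}N_i+Y_{\alpha i}\overline{L_\alpha}\tilde\eta N_i+\lambda_5(\eta^\dagger\Phi)^2+{\rm h.c.}+\mu_\eta^2|\eta|^2+\lambda_2|\eta|^4+\lambda_3|\Phi|^2|\eta|^2. \tag{1}$$

The remaining quartic $\lambda_4$ is set to zero. For tiny $\lambda_5$ all components of $\eta$ have mass $m_\eta^2=\mu_\eta^2+\lambda_3v_0^2/2$, with $v_0=246$ GeV. To reduce the transport problem to one lepton flavour we take

$$Y_{\alpha1}=Y_1U_{\alpha3},\qquad Y_{\alpha2}=Y_2U_{\alpha3},\qquad Y_{\alpha3}=Y_3U_{\alpha2}, \tag{2}$$

where $U$ is the PMNS matrix. Expanding the one-loop formula [4] in $\lambda_5$, each RHN contributes

$$\frac{\lambda_5v_0^2}{16\pi^2}\,\frac{Y_i^2}{M_i}\,\frac{r_i-1-\ln r_i}{(1-r_i)^2},\qquad r_i=\frac{m_\eta^2}{M_i^2}, \tag{3}$$

to one light neutrino mass. For $|Y_1|\ll|Y_2|$, $N_2$ gives the atmospheric mass and $N_3$ the solar mass, while the lightest neutrino is massless. No cancellation is involved.

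In the symmetric phase $m_\eta^2(T)=\mu_\eta^2+\Pi_\eta(T)$ is below $M_1^2$, and $N_1\to L\eta$ is open. For $M_2\gg M_1$ the width and the CP asymmetry of Ref. [10] reduce to

$$\Gamma_1=\frac{|Y_1|^2M_1\delta^2}{8\pi},\qquad \epsilon=\frac{3}{16\pi}\,\delta^2\kappa M_1\sin\omega, \tag{4}$$

where $\delta=1-m_\eta^2(T)/M_1^2$, $\kappa=|Y_2|^2/M_2$ and $\omega=\arg(Y_2^2/Y_1^2)$.

A large $\lambda_3$ makes the electroweak transition first order [14, 15], and sphalerons then stay active until a wall arrives. We label the plasma just outside and just inside the wall by $+$ and $-$, with speeds $v_\pm$ in the wall frame, and write $T\equiv T_+$. The strength of the transition enters through

$$\ell=1-\frac{w_{\rm broken}(T)}{w_{\rm symmetric}(T)}, \tag{5}$$

where $w=Ts$ is the enthalpy. At the critical temperature, $\ell$ is the latent heat in units of $w$.

Table I gives our benchmark, whose transition is worked out in the Supplementary Material. We assume a deflagration or hybrid wall, meaning $v_->v_+$, and treat $v_+$ as an input. Calculations for related inert doublet parameters find deflagrations with speeds near 0.2 [16].

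| $\mu_\eta$ | $m_\eta$ | $M_1$ | $M_2$ | $M_3$ | $\lambda_2$ | $\lambda_3$ | $\lambda_5$ |
|---|---|---|---|---|---|---|---|
| 200 | 450 | 407 | 3000 | 4000 | 0.2 | 5.37 | $2.2\times10^{-9}$ |

| $\lvert Y_1\rvert$ | $\lvert Y_2\rvert^2$ | $\lvert Y_3\rvert^2$ | $T$ | $m_\eta(T)$ | $\phi_c/T_c$ | $\ell$ | $\epsilon/\sin\omega$ |
|---|---|---|---|---|---|---|---|
| 0.005 | 0.06 | 0.012 | 99 | 225 | 2.1 | 0.036 | $2.3\times10^{-4}$ |

*Table I. Benchmark parameters and derived quantities. Masses and temperatures are in GeV. Here $\phi_c$ is the Higgs field in the broken phase at the critical temperature $T_c$.*

**Cogenesis of baryon and dark matter:** Let the symmetric phase fill $z>0$ in the wall frame. The equilibrium distributions of $N_1$ on the two sides are

$$f_\pm=\exp\left[-\gamma_\pm(E+v_\pm p_z)/T_\pm\right]. \tag{6}$$

An $N_1$ with $p_z>0$ was emitted inside the bubble, so it crosses the wall with distribution $f_-$. It relaxes to $f_+$ over a length

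$$\lambda=\frac{p_z}{M_1\Gamma_1}, \tag{7}$$

which is about $3\times10^5/T$ for the benchmark. This is much longer than the wall thickness and much shorter than the bubble radius.

The plasma inside the bubble is colder and recedes faster from the wall, so $f_-<f_+$ for these particles. The layer ahead of the wall therefore has a deficit of $N_1$. Inverse decays outnumber decays there and create a lepton asymmetry, which sphalerons partly convert into baryons.

With $u=\gamma_+v_+$, the transport equations give the baryon density that enters the bubble:

$$n_B=\frac{2\epsilon}{5u}\int_{p_z>0}\frac{2\,d^3p}{(2\pi)^3}\,\frac{p_z}{E}\,(f_+-f_-)\,\mathcal K, \tag{8}$$

$$\mathcal K\;\ge\;\mathcal K_0=\frac{1}{\left(1+W\lambda/u\right)\left(1+u/(\Gamma_B\lambda)\right)}. \tag{9}$$

Here $\Gamma_B\simeq9\times10^{-6}\,T$ is the sphaleron relaxation rate, and $W$ is the washout rate from inverse decays and $\Delta L=2$ scatterings. The exact kernel $\mathcal K$ is given in Eq. (S11). Inside the bubble $\phi/T\simeq2$, so baryon number is conserved.

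Equation (8) contains neither the Hubble rate $\mathcal H$ nor the wall profile, and no integral over an exponential washout factor appears. The benchmark has $W\simeq3\times10^9\,\mathcal H$, yet $\mathcal K_0\simeq0.6$ at $v_+=0.2$. Since $\epsilon\propto\kappa$ while the scattering rate is proportional to $\kappa^2$, replacing the condition $W\lesssim\mathcal H$ by $W\lesssim\Gamma_B$ raises the allowed CP asymmetry by about $(\Gamma_B/\mathcal H)^{1/2}\sim10^5$. The price is that the departure from equilibrium is of order $\ell$.

The jump $f_+-f_-$ depends on the friction on the wall, which is hard to compute. It can, however, be bounded without knowing the friction. Energy conservation and non-negative entropy production imply, for every wall with $v_->v_+$ and every $p_z>0$,

$$f_+-f_-\;\ge\; f_+\left(1-e^{-\ell u(p_z+\tilde vE)/T}\right),\qquad \tilde v=\frac{2v_+}{1+v_+^2}. \tag{10}$$

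The integrand of Eq. (8) thus has a fixed sign, and all such walls give an asymmetry with the sign of $\epsilon$. To first order in $\ell$ we obtain our main result,

$$\boxed{\;|Y_B|\;\ge\;\frac25\,|\epsilon|\,\ell\,\frac{T^3}{s}\,I\;} \tag{11}$$

$$I=\frac{1}{2\pi^2\gamma_+}\int_0^\infty dk\;k\left[k+\tilde v\left(e_k+\gamma_+^{-1}\right)\right]e^{-\gamma_+(e_k+v_+k)}\,\mathcal K_0, \tag{12}$$

where $k=p_z/T$, $e_k=\sqrt{x^2+k^2}$ and $x=M_1/T$.

Table II evaluates the bound with $s=48T^3$. For $0.1\le v_+\le0.4$ it exceeds the observed value by a factor of 2.5–4.5 at $|\sin\omega|=1$. Since $Y_B\propto\sin\omega$, the observed BAU is obtained for some $|\sin\omega|\le0.4$. With the other inputs fixed, $\ell\simeq0.01$ would still suffice for $0.1\le v_+\le0.3$.

| $v_+$ | 0.1 | 0.2 | 0.3 | 0.4 |
|---|---|---|---|---|
| $10^3\,I$ | 4.8 | 5.6 | 4.7 | 3.2 |
| Lower bound on $10^{10}\,\lvert Y_B/\sin\omega\rvert$ | 3.3 | 3.9 | 3.3 | 2.2 |

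*Table II. The bound (11) for the benchmark. The observed value is $10^{10}\,Y_B=0.87$.*

The DM abundance is set later. After the transition $\eta$ is heavier than $N_1$, which is then stable. Conversions $\eta\leftrightarrow N_1L$ remain far faster than the expansion, so $N_1$ freezes out through the annihilation of $\eta$ [17]. The observed density requires $m_\eta/M_1\simeq1.105$, which fixes $M_1$ in Table I. The value of $\lambda_3$ that makes the transition first order thus also opens the decay outside the bubbles and sets the relic density. Unlike in Ref. [3], the relic density does not depend on the nucleation temperature.

**Detection prospects:** The BAU fixes the size of $\kappa$, and hence the rate of lepton flavour violation. The one-loop branching ratio is [18]

$${\rm Br}(\mu\to e\gamma)=\frac{3\alpha_{\rm em}}{64\pi G_F^2m_\eta^4}\Big|\sum_iY_{ei}Y^*_{\mu i}F(1/r_i)\Big|^2,$$

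$$F(t)=\frac{1-6t+3t^2+2t^3-6t^2\ln t}{6(1-t)^4}. \tag{13}$$

The benchmark gives about $(1\text{–}6)\times10^{-14}$, depending on the Dirac phase. This is below the MEG II limit of $1.5\times10^{-13}$ [19] and of interest for the coming $\mu\to e$ searches.

With $\zeta=1-\mu_\eta^2/m_\eta^2=0.80$, the doublet raises the triple Higgs coupling by a fraction $m_\eta^4\zeta^3/(3\pi^2m_h^2v_0^2)\simeq0.76$ [14]. It lowers the $h\to\gamma\gamma$ rate by about 8%. A diphoton deficit is generic when an inert doublet drives the transition. It is the tightest present test, since the measured signal strengths, $1.04\pm0.10$ and $1.12\pm0.09$ [20], lie above the SM value.

The charged scalar decays promptly to $N_1$ and a muon or tau, with a mass gap of 43 GeV, as a compressed slepton would. The transition strength is $\alpha_*\sim\ell/3\sim10^{-2}$, so we do not expect a LISA signal from this benchmark, in contrast to Ref. [3].

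**Conclusion:** We have shown that the forbidden decay of DM can generate the BAU in the minimal scotogenic model without degenerate RHNs, without cancellations in the neutrino masses, and with washout from the heavier RHNs included. The hydrodynamic jump at the wall drives DM out of equilibrium, and the second law bounds the resulting asymmetry from below.

Equations (8)–(11) are derived within the usual Boltzmann description of leptogenesis. The benchmark also relies on a one-loop potential and on the assumed deflagration or hybrid wall, whose speed we have not computed. Its $\lambda_3$ is smaller than the values 7.8–10.8 of Ref. [3], but still becomes strong at several TeV. The mechanism accommodates the ratio $\Omega_{\rm DM}/\Omega_B$ but does not predict it. A two-loop treatment of the transition and a computation of the wall speed would turn the bound into a prediction for $\omega$.

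---

## Supplementary Material

### I. First order phase transition

*Potential.* With $\xi=\phi^2/v_0^2$, the on-shell one-loop potential at zero temperature is

$$V_0=\frac{m_h^2v_0^2}{8}(1-\xi)^2+\sum_i\frac{n_im_i^4(v_0)}{64\pi^2}\,G\!\left(\frac{m_i^2(\phi)}{m_i^2(v_0)}\right), \tag{S1}$$

where $G(r)=r^2(\ln r-\tfrac32)+2r$ and $n_{W,Z,t,\eta}=6,3,-12,4$. We use $m_h=125$, $m_W=80.4$, $m_Z=91.2$ and $m_t=173$ GeV, and omit the smaller Higgs and Goldstone loops.

Each boson (upper sign) or fermion (lower sign) degree of freedom adds

$$\pm\frac{T^4}{2\pi^2}\int_0^\infty dq\,q^2\ln\left(1\mp e^{-\sqrt{q^2+m^2/T^2}}\right). \tag{S2}$$

As in Ref. [15], thermal masses are inserted in Eq. (S2). They are $2g^2T^2$ and $2g'^2T^2$ for the longitudinal gauge fields, and

$$\Pi_\eta=\left(\frac{\lambda_3}{6}+\frac{\lambda_2}{2}+\frac{3g^2+g'^2}{16}\right)T^2=1.08\,T^2.$$

At $T=100$ GeV the contributions to $V(\phi)-V(0)$, in units of $10^8\,{\rm GeV}^4$, are:

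| $\xi$ | 0.2 | 0.4 | 0.6 | 0.7 | 0.8 |
|---|---|---|---|---|---|
| $V_0$ | −0.162 | −0.346 | −0.513 | −0.580 | −0.631 |
| top | 0.128 | 0.230 | 0.316 | 0.354 | 0.390 |
| gauge | 0.036 | 0.067 | 0.095 | 0.109 | 0.121 |
| $\eta$ | 0.059 | 0.095 | 0.118 | 0.126 | 0.134 |
| total | 0.061 | 0.046 | 0.016 | 0.009 | 0.014 |

A barrier separates the origin from a nearly degenerate minimum at $\xi\simeq0.71$. Differentiating Eq. (S2) with respect to $T$, the entropy of this minimum is lower by $(0.91+0.26+0.55)T^3$, from the top quark, the gauge bosons and $\eta$ respectively. With $s=48T^3$ this gives $\ell=0.036$, $T_c\simeq99$ GeV and $\phi_c/T_c\simeq2.1$. These values depend on the resummation scheme, whereas the inequality below does not.

*Proof of Eq. (10).* Define $g_\pm=\gamma_\pm^2v_\pm$. Conservation of the energy flux [21] and the second law read

$$w_+g_+=w_-g_-,\qquad s_+\gamma_+v_+\le s_-\gamma_-v_-. \tag{S3}$$

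Dividing the first relation by the second and using $w=Ts$ gives

$$\gamma_-T_-\le\gamma_+T_+. \tag{S4}$$

Equality is the known matching condition of local equilibrium [22].

Since $v_->v_+$, Eq. (S4) implies $T_-<T_+$. Enthalpy increases with temperature, so $w_-\le(1-\ell)w_+$. Equation (S3) then gives

$$g_--g_+\ge\ell g_+.$$

The function $\gamma^2=\tfrac12(1+\sqrt{1+4g^2})$ is increasing and convex in $g$, with slope $2v/(1+v^2)$. Hence

$$\gamma_-^2-\gamma_+^2\ge\tilde v\,\ell g_+.$$

For $p_z>0$ these inequalities and Eq. (S4) yield

$$-\ln f_-=\frac{\gamma_-^2E+g_-p_z}{\gamma_-T_-}\ge\frac{\gamma_-^2E+g_-p_z}{\gamma_+T_+}\ge-\ln f_++\frac{\ell g_+(p_z+\tilde vE)}{\gamma_+T_+}.$$

Since $g_+/\gamma_+=u$, this is Eq. (10).

### II. Boltzmann equations for cogenesis

*Distribution of $N_1$.* We use Maxwell–Boltzmann statistics in the rates and work to first order in the asymmetries. The mass of $N_1$ does not depend on $\phi$, and elastic scattering is of higher order in $Y_1$. In the steady state,

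$$p_z\,\partial_zf=-M_1\Gamma_\pm\,(f-f_\pm)\qquad(z\gtrless0), \tag{S5}$$

with $f$ continuous at $z=0$ and $\Gamma_+=\Gamma_1$. Inside the bubble, scattering on gauge bosons leaves a width $\Gamma_-\sim|Y_1|^2g^2T^2/(16\pi M_1)\sim10^{-7}T$ even when the decay is closed. We only need $1/\Gamma_-$ to be small compared with the bubble radius, which is of order $10^{11}/T$ or more.

Boundedness as $z\to-\infty$ forces $f=f_-$ at $z<0$ for $p_z>0$. Boundedness as $z\to+\infty$ forces $f=f_+$ at $z>0$ for $p_z<0$. Therefore, for $z>0$,

$$f-f_+=(f_--f_+)\,\Theta(p_z)\,e^{-z/\lambda}. \tag{S6}$$

Similar free-streaming solutions are used in studies of wall friction [23]. The $N_1$ gas holds less than 1% of the enthalpy, so its effect on $T_\pm$ and $v_\pm$ is negligible.

*Chemical potentials.* Processes involving $\lambda_5$ have a rate of order $\lambda_5^2T$ and can be ignored in the layer. Decays, inverse decays and $N_2$ exchange change the number of $\eta$ and the lepton number of the flavour $U_{\alpha3}$ by equal amounts. Call this common density $n$. Sphalerons add $n_B/3$ to each lepton flavour.

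Neglecting the charged lepton Yukawa couplings for now, we have $\mu_\Phi=0$ and

$$\mu_q=\frac{n_B}{2T^2},\qquad\mu_L=\frac{n_B+3n}{T^2},\qquad\mu_{L'}=\frac{n_B}{T^2},\qquad\mu_\eta^{\rm ch}=\frac{3n}{2\chi T^2}. \tag{S7}$$

Here $\mu_q$ is common to all quarks, $L'$ denotes the other two lepton flavours, and $\mu_\eta^{\rm ch}$ is the chemical potential of $\eta$. Its susceptibility is

$$\chi=\frac{3y^2}{\pi^2}\sum_{j\ge1}K_2(jy),\qquad y=\frac{m_\eta(T)}{T}.$$

Equation (S7) satisfies all quark Yukawa and strong sphaleron conditions. The hypercharge is $n_B/2-(n_B+n)/2+n/2=0$, as required.

Sphalerons change $n_B$ at the rate $-(3\Gamma_{\rm diff}/2T)(9\mu_q+\mu_L+2\mu_{L'})$, with $\Gamma_{\rm diff}=(8.0\pm1.3)\times10^{-7}T^4$ [24]. By Eq. (S7) this equals $-\Gamma_B(n_B+2n/5)$, where $\Gamma_B=45\Gamma_{\rm diff}/(4T^3)$.

*Washout.* The density $n$ is removed at the rate $(\gamma_D+4\gamma_S)(\mu_L+\mu_\eta^{\rm ch})/T$ [10], where

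$$\gamma_D=\frac{\Gamma_1T^3x^2K_1(x)}{\pi^2},\qquad\gamma_S=\gamma(L\eta\to\bar L\bar\eta)+2\gamma(LL\to\bar\eta\bar\eta).$$

For heavy $N_2$, the squared amplitude of either scattering, summed over isospin, is $12\kappa^2(2p\cdot p')$, with $p$ and $p'$ the lepton momenta. Thermal averaging gives

$$\gamma_S=\frac{3\kappa^2T^6}{128\pi^5}\left[\int_y^\infty dt\,t^4K_1(t)\Big(1-\frac{y^2}{t^2}\Big)^4+\int_{2y}^\infty dt\,t^4K_1(t)\sqrt{1-\frac{4y^2}{t^2}}\,\right]. \tag{S8}$$

Inverse decays of $N_{2,3}$ are suppressed by $e^{-M_2/T}\sim e^{-30}$ or more. Exchange of $N_3$ adds about 2% to $\gamma_S$, and does not contribute to $\epsilon$ because $(Y^\dagger Y)_{13}=0$. We define

$$A=3+\frac{3}{2\chi},\qquad W=\frac{A(\gamma_D+4\gamma_S)}{T^3}.$$

*Solution.* After the usual subtraction of real intermediate states [25], the CP violating source is proportional to the local value of $f-f_+$. For $z>0$,

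$$-u\,\partial_zn=\epsilon M_1\Gamma_1\int\frac{2\,d^3p}{(2\pi)^3E}(f-f_+)-W\Big(n+\frac{n_B}{A}\Big), \tag{S9}$$

$$-u\,\partial_zn_B=-\Gamma_B\Big(n_B+\frac25n\Big). \tag{S10}$$

Both homogeneous solutions grow as $z\to\infty$ and are excluded. By linearity we can treat each momentum in Eq. (S6) separately, with $n$ and $n_B$ proportional to $e^{-z/\lambda}$.

Equation (S10) gives $n_B=-\tfrac25\vartheta n$, with $\vartheta=[1+u/(\Gamma_B\lambda)]^{-1}$. Substituting in Eq. (S9), using $\lambda M_1\Gamma_1=p_z$ and summing over momenta at $z=0$, we obtain Eq. (8) with

$$\mathcal K=\frac{\vartheta}{1+\left(1-\dfrac{2\vartheta}{5A}\right)\dfrac{W\lambda}{u}}. \tag{S11}$$

Since $0<\vartheta<1$ and $A>3$, we have $\mathcal K\ge\mathcal K_0$. We now insert Eq. (10), expand to first order in $\ell$, and use $d^2p_\perp/E=2\pi\,dE$ at fixed $p_z$. The integral over $E$ is elementary and gives Eqs. (11) and (12).

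*Benchmark values.* Table I gives $x=4.1$, $y=2.27$, $\delta^2=0.48$, $\chi=0.28$ and $A=8.4$. The two integrals in Eq. (S8) are 4.5 and 4.0. Hence

$$\Gamma_1=1.96\times10^{-6}\,T,\qquad\lambda=1.25\times10^5\,k/T,\qquad W=(3.1+0.85)\times10^{-7}\,T,$$

where the two terms in $W$ come from inverse decays and scatterings. The kernel is

$$\mathcal K_0^{-1}=(1+0.049\,k/u)(1+0.89\,u/k).$$

For $v_+=0.2$, the integrand of Eq. (12) at $k=1,\dots,8$ is $10^{-2}$ times

$$2.25,\ 3.22,\ 2.65,\ 1.63,\ 0.84,\ 0.38,\ 0.16,\ 0.06.$$

The integral is 0.114, so $I=5.6\times10^{-3}$. The other entries of Table II follow in the same way.

*Size of the neglected effects.* The following are estimates for the benchmark, not bounds.

1. Quantum statistics multiply $\epsilon$ by roughly $1-f_L+f_\eta$ [26], which is 0.88 for $N_1$ at rest.
2. The tau Yukawa coupling is partly in equilibrium in the layer. In full equilibrium the factor $2/5$ becomes $33/115$ for the tau flavour and $48/115$ for the others. The average over $U_{\alpha3}$ is 0.35, a reduction of 12%.
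3. Lepton diffusion, with $D\sim100/T$ [11], acts only within $D/v_+\ll\lambda$ of the wall. It changes $n_B$ by a fraction of order $\Gamma_BD/v_+^2\lesssim10\%$.
4. Reflected $\eta$ particles also leave equilibrium near the wall. Their fractional excess, integrated over $z$, is of order $v_+/\Gamma_{\rm ann}$, with annihilation rate $\Gamma_{\rm ann}\sim10^{-3}T$. This is at most about 10% of the corresponding quantity $\ell v_+\lambda$ for $N_1$.
5. Supercooling by 5% lowers $I$ by 10–15%, and the expansion in $\ell$ costs at most 5%.
6. Higher loops are of order $\lambda_3^2/16\pi^2\sim20\%$.

Even if all of these act in the unfavourable direction, they amount to a factor of about two, which is less than the margin in Table II.

*Relic density.* The width $\Gamma(\eta\to N_1L)\simeq7\times10^{-6}$ GeV is far above the Hubble rate at freeze-out, so the coannihilation formulae of Ref. [17] apply. Averaged over the four components of $\eta$, annihilation into Higgs and longitudinal gauge bosons gives

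$$\sigma_\eta v\simeq\frac{\lambda_3^2}{64\pi m_\eta^2}=7\times10^{-7}\ {\rm GeV}^{-2}.$$

With $d=m_\eta/M_1-1$ and $\rho=2(1+d)^{3/2}e^{-xd}$,

$$\Omega_{\rm DM}h^2=\frac{1.07\times10^9\,{\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,J},\qquad J=\int_{x_f}^\infty\frac{dx}{x^2}\,\frac{\rho^2\,\sigma_\eta v}{(1+\rho)^2}. \tag{S12}$$

For $d=0.105$ and $g_*=86$ we find $x_f\simeq25.5$ and $J=7.9\times10^{-11}\,{\rm GeV}^{-2}$, so $\Omega_{\rm DM}h^2=0.12$. A factor of two in $\sigma_\eta v$, for example from Higgs exchange before annihilation, shifts $M_1$ by about 5 GeV and leaves Table II almost unchanged.
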